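\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,latexsym}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newenvironment{pf}{\noindent\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Z}{\mathbf{Z}}
\title{Six $q$-series identities from one recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We give one short proof of the six identities from \cite[Theorem 3]{AJO} which
form the main theorem of Chapman~\cite{C2}. Each relates the sum of the tails of
an infinite product to a Lambert series. We read off both from the two partial
derivatives of a single series $F(x,y)$, which obeys a first-order recurrence.
In three cases the solution is symmetric in $x$ and~$y$, and in the other three
it collapses to a partial theta series when $y=x$. The proof assumes no result
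about $q$-series or partitions.

Andrews, Jim\'enez-Urroz and Ono rely on Heine's transformation, Ramanujan's
${}_1\psi_1$ summation and a limit lemma of Abel type. Chapman \cite{C1,C2} takes
the cases one at a time, using two kinds of conjugation, two sign-reversing
involutions and a decomposition of a graph into paths. Closer to our argument is
that of Zagier~\cite{Z}, who proved case (iv) below by solving a $q$-difference
equation in one extra variable and differentiating. Coogan and Ono \cite{CO} give
the corresponding one-variable identity for case~(v), and Lovejoy
\cite[Section 2]{L} derives (iv)--(vi) by differentiating identities obtained from
Bailey pairs. Our recurrence is also classical: it is the one behind the
Rogers--Fine identity \cite{F,R}. The simplification comes from keeping two
independent variables. One recurrence then settles all six cases, with no analytic
limit and no appeal to the $q$-binomial theorem or the triple product identity.

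\section{Notation}

Until Section~4 all series lie in $\Z[x,y][[q]]$ and all limits are $q$-adic.
Each power of $q$ has a polynomial coefficient, so convergent sums and products may
be differentiated termwise and evaluated at $x=1$ or $y=1$. Subscripts $x$ and $y$
denote partial derivatives.

Let $p$ be $q$ or $q^2$, and let $\al$ and $\be$ be Laurent polynomials in $q$
with $\al p,\be p\in q\Z[q]$. For $0\le n\le\infty$ put
$$P_n(y)=\prod_{j=1}^n\frac{1-\al yp^j}{1-\be yp^j},\qquad P_n=P_n(1),$$
and define
$$F(x,y)=1+\sum_{n=1}^\infty x^n\bigl(P_n(y)-P_{n-1}(y)\bigr).$$
This converges, as its $n$-th term is divisible by~$q^n$.

\section{The identities}

All six identities have the shape
\begin{equation}\label{main}
\sum_{N=0}^\infty\left[\prod_{j=1}^\infty b_j(q)-\prod_{j=1}^N b_j(q)\right]
=\prod_{j=1}^\infty b_j(q)\sum_{d=1}^\infty c_d(q)+G(q).
\end{equation}
We shall compare $F_x(1,1)$ with $F_y(1,1)$. Their difference vanishes when $G=0$,
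and otherwise their sum yields~$G$.

\begin{thm}\label{mainthm}
Equation (\ref{main}) holds for each row of the following table.
\begin{center}\small
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c||c|c|c|}
\hline
Case&$b_j(q)$&$c_d(q)$&$G(q)$\\
\hline
(i)&$\dfrac1{1-q^j}$&$\dfrac{q^d}{1-q^d}$&$0$\\
(ii)&$\dfrac{1+q^j}{1-q^j}$&$\dfrac{2q^d}{1-q^{2d}}$&$0$\\
(iii)&$\dfrac{1-q^{2j-1}}{1-q^{2j}}$&$\dfrac{(-1)^dq^d}{1-q^d}$&$0$\\
(iv)&$1-q^j$&$\dfrac{q^d}{1-q^d}$&
$\sum_{r=1}^\infty(-1)^r[(3r-1)q^{r(3r-1)/2}+3rq^{r(3r+1)/2}]$\\
(v)&$\dfrac{1-q^j}{1+q^j}$&$\dfrac{2q^d}{1-q^{2d}}$&
$4\sum_{r=1}^\infty(-1)^rrq^{r^2}$\\
(vi)&$\dfrac{1-q^{2j}}{1-q^{2j+1}}$&$\dfrac{(-1)^dq^d}{1-q^d}$&
$(1-q)\sum_{r=1}^\infty rq^{r(r+1)/2}$\\[1ex]
\hline
\end{tabular}
\end{center}
\end{thm}
In the arXiv version of \cite{C2} the exponents in row (iv) are printed without
the division by~2. This is a misprint: the coefficient of $q$ in (\ref{main})
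forces $G(q)=-2q+\cdots$, and the proof there establishes the form given here.

We need one lemma. It is the Rogers--Fine identity \cite[(14.1)]{F}, and we prove
it by iteration, as Fine does.

\begin{lem}\label{key}
We have
\begin{equation}\label{RF}
F(x,y)=\sum_{k=0}^\infty(xy)^kp^{k^2}(1-\al xyp^{2k+1})
\prod_{j=1}^k\frac{(\be-\al xp^j)(1-\al yp^j)}{(1-xp^j)(1-\be yp^j)}.
\end{equation}
\end{lem}
\begin{pf}
The relation $(1-\be yp^n)P_n(y)=(1-\al yp^n)P_{n-1}(y)$ says that
$$P_n(y)-P_{n-1}(y)=yp^n\bigl(\be P_n(y)-\al P_{n-1}(y)\bigr).$$
Multiplying by $x^n$ and summing over $n\ge1$ gives
$$F(x,y)=1-\al xyp+y(\be-\al xp)\sum_{n=1}^\infty(xp)^nP_n(y).$$
Now $P_n(y)=P_1(y)P_{n-1}(yp)$, and $F(xp,yp)=(1-xp)\sum_{n\ge0}(xp)^nP_n(yp)$
by the definition of~$F$. Therefore
$$F(x,y)=1-\al xyp+xyp\,\frac{(\be-\al xp)(1-\al yp)}{(1-xp)(1-\be yp)}\,F(xp,yp).$$
Applying this recurrence $m$ times produces the first $m$ terms of (\ref{RF}) and a
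remainder divisible by~$q^m$.
\end{pf}

\noindent\textbf{Proof of Theorem~\ref{mainthm}\ }
Choose $p$, $\al$ and $\be$ from the table below, so that
$b_j(q)=(1-\al p^j)/(1-\be p^j)$. Write $T$ for the left side of (\ref{main}) and
$C=\sum_{d\ge1}c_d$. We must show that $T=P_\infty C+G$.

Since $P_\infty-P_N=\sum_{n>N}(P_n-P_{n-1})$, we have
\begin{equation}\label{dx}
T=\sum_{n=1}^\infty n(P_n-P_{n-1})=F_x(1,1).
\end{equation}
Since $F(1,y)$ telescopes to $P_\infty(y)$, the product rule gives
\begin{equation}\label{dy}
F_y(1,1)=P_\infty L,\qquad\mbox{where}\quad
L=\sum_{j=1}^\infty\left(\frac{\be p^j}{1-\be p^j}-\frac{\al p^j}{1-\al p^j}\right).
\end{equation}
The last two columns of the table record~$L$.
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|}
\hline
Case&$p$&$\al$&$\be$&$j$-th term of $L$&$L$\\
\hline
(i)&$q$&$0$&$1$&$c_j$&$C$\\
(ii)&$q$&$-1$&$1$&$c_j$&$C$\\
(iii)&$q^2$&$1/q$&$1$&$c_{2j-1}+c_{2j}$&$C$\\
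(iv)&$q$&$1$&$0$&$-c_j$&$-C$\\
(v)&$q$&$1$&$-1$&$-c_j$&$-C$\\
(vi)&$q^2$&$1$&$q$&$-c_{2j}-c_{2j+1}$&$-C-q/(1-q)$\\
\hline
\end{tabular}
\end{center}

\noindent Cases (i)--(iii)
Here $\be=1$, so (\ref{RF}) is symmetric in $x$ and~$y$. Hence $F_x(1,1)=F_y(1,1)$,
that is, $T=P_\infty C$.

\medskip
In the remaining cases $\al=1$. Put $\Phi(x)=F(x,x)$. Then $\Phi(1)=P_\infty$, and
$\Phi'(1)=T+P_\infty L$ by (\ref{dx}) and~(\ref{dy}). The factors $1-xp^j$ in
(\ref{RF}) cancel, leaving
$$\Phi(x)=\sum_{k=0}^\infty x^{2k}p^{k^2}(1-x^2p^{2k+1})
\prod_{j=1}^k\frac{\be-xp^j}{1-\be xp^j}.$$

\noindent Case (iv)
The product is $(-x)^kq^{k(k+1)/2}$, so
$$\Phi(x)=1+\sum_{r=1}^\infty(-1)^r
\left[x^{3r-1}q^{r(3r-1)/2}+x^{3r}q^{r(3r+1)/2}\right].$$
Thus $G=\Phi'(1)=T-P_\infty C$.

\medskip
\noindent Case (v)
The product is $(-1)^k$, so
$$\Phi(x)=1+2\sum_{r=1}^\infty(-1)^rx^{2r}q^{r^2}.$$
Again $G=\Phi'(1)=T-P_\infty C$.

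\medskip
\noindent Case (vi)
The product telescopes to $q^k(1-xq)/(1-xq^{2k+1})$, so
$$\Phi(x)=(1-xq)\sum_{k=0}^\infty x^{2k}q^{2k^2+k}(1+xq^{2k+1})
=(1-xq)\sum_{r=0}^\infty x^rq^{r(r+1)/2}.$$
Thus $\Phi'(1)=G-q\Phi(1)/(1-q)$, and
$G=T+P_\infty\bigl(L+q/(1-q)\bigr)=T-P_\infty C$.
\hfill$\Box$\smallskip

\section{Mock theta identities}

The other four identities in \cite[Theorem 3]{AJO} are not part of
Theorem~\ref{mainthm}. We treat only the one which Chapman interprets but does not
prove. It is due to Ramanujan and was first proved by Andrews~\cite{A}. With
$P_n=\prod_{j=1}^n(1+q^j)$ and $T=\sum_{N\ge0}(P_\infty-P_N)$, it reads
\begin{equation}\label{ram}
T=P_\infty\left[-\frac12+\sum_{d=1}^\infty\frac{q^d}{1-q^d}\right]+S,
\qquad S=\frac12\sum_{m=0}^\infty\prod_{j=1}^m\frac{q^j}{1+q^j}.
\end{equation}
A symmetry again determines the derivative, provided $n$ runs over all integers.
The argument is a limiting case of the usual functional-equation approach to the
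${}_1\psi_1$ sum.

Fix $0<|q|<1$ and extend $P_n$ to negative $n$ by $P_n=(1+q^n)P_{n-1}$. Then
$P_{-m-1}=\frac12\prod_{j=1}^mq^j/(1+q^j)$, so $S=\sum_{n<0}P_n$. Put
$a_n=P_n-P_{n-1}=q^nP_{n-1}$. The series $H(x)=\sum_{n\in\Z}a_nx^n$ converges for
$0<|x|<1/|q|$, and summing as in (\ref{dx}) gives
$$H(1)=P_\infty,\qquad H'(1)=T-S.$$
As $a_{n+1}=q(1+q^n)a_n$, we have $(1-xq)H(x)=xqH(xq)$. So
$$f(x)=H(x)\prod_{j=1}^\infty(1-xq^j)$$
satisfies $f(x)=xqf(xq)$, and its Laurent coefficients are $f_n=f_0q^{n(n+1)/2}$.
These are unchanged by $n\mapsto-1-n$, whence $f'(1)=-f(1)/2$. Dividing by
$\prod_{j\ge1}(1-q^j)$ turns this into~(\ref{ram}).

\section{Acknowledgment}

Two further debts are owed to~\cite{C2}. The first equality in (\ref{dx}) is the
content of Lemma~1 there. Also, $x$ and $y$ mark the statistics used there, namely
the largest part (halved and rounded when $p=q^2$) and the number of parts. The
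symmetry in cases (i)--(iii) is thus the algebraic form of Chapman's conjugations.

\begin{thebibliography}{9}

\bibitem{A}
G. E. Andrews, Ramanujan's ``lost'' notebook V: Euler's partition identity,
\emph{Adv. Math.} \textbf{61} (1986), 156--164.

\bibitem{AJO}
G. E. Andrews, J. Jim\'enez-Urroz and K. Ono, $q$-series identities and values of
certain $L$-functions, \emph{Duke Math. J.} \textbf{108} (2001), 395--419.

\bibitem{C1}
R. Chapman, Franklin's argument proves an identity of Zagier,
arXiv:math/0009036 (2000).

\bibitem{C2}
R. Chapman, Combinatorial proofs of $q$-series identities,
arXiv:math/0109010 (2001).

\bibitem{CO}
G. H. Coogan and K. Ono, A $q$-series identity and the arithmetic of Hurwitz zeta
functions, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003), 719--724.

\bibitem{F}
N. J. Fine, \emph{Basic Hypergeometric Series and Applications}, Mathematical
Surveys and Monographs 27, American Mathematical Society, 1988.

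\bibitem{L}
J. Lovejoy, Bailey pairs and strange identities, arXiv:2203.14391 (2022).

\bibitem{R}
L. J. Rogers, On two theorems of combinatory analysis and some allied identities,
\emph{Proc. London Math. Soc.} (2) \textbf{16} (1917), 315--336.

\bibitem{Z}
D. Zagier, Vassiliev invariants and a strange identity related to the Dedekind
eta-function, \emph{Topology} \textbf{40} (2001), 945--960.

\end{thebibliography}

\end{document}
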